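# String Solving with Word Equations and Transducers: The Exact Border of Decidability

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which combinations of word equations and finite-state transducers have a decidable satisfiability problem. The *shape* of a string constraint is what remains when its transducers and regular constraints are forgotten. We define a class of *tame* shapes and prove that satisfiability is decidable for these and undecidable for each other shape. The tame fragment is therefore the largest decidable fragment definable by a condition on shapes. It strictly contains the straight-line fragment, the chain-free fragment, and unrestricted word equations with regular constraints. Satisfiability in it is $k$-EXPSPACE-complete for $k$ transducer atoms, and TOWER-complete in general. Finally, although tameness quantifies over infinitely many solutions of the equations, we show that it is decidable.

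## 1. Introduction

A string solver has to reason about concatenation, which programs use to build strings, and about transducers, which model sanitisers and decoders. Word equations with regular constraints are decidable [14, 15, 8], and so are acyclic conjunctions of transducer constraints [4]. The combined theory is undecidable, so one looks for decidable fragments.

Lin and Barceló [13] proved that the *straight-line* fragment is EXPSPACE-complete. Abdulla et al. [1] extended decidability to the *chain-free* fragment, for which Hague et al. [12] later gave a simpler description. The chain-free condition treats an equation as just another transducer. It therefore rejects an equation as simple as $xz=zy$, although word equations on their own are decidable. Once equations are distinguished from transducers, the border of decidability lies elsewhere.

**Example 1.** Consider the following constraints, where $R$ is an arbitrary transducer and regular constraints may be added:
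$$xz=zy\ \wedge\ R(x,uu),\qquad\qquad xz=zx\ \wedge\ R(x,uu).$$
Neither is chain-free. Our results show that satisfiability is decidable for the first and undecidable for the second. The reason is that $xz=zx$ can force two positions of $x$ to carry the same letter, whereas $xz=zy$ cannot. ∎

**Contribution:** We call a shape *tame* if its transducer atoms are chain-free under every generic solution of its equations. We prove three results.

1. Every shape that is not tame has an undecidable satisfiability problem (Theorem 4).
2. Satisfiability of tame constraints is decidable. It is $k$-EXPSPACE-complete for $k$ transducer atoms, with hardness for a single fixed shape, and TOWER-complete when $k$ is unbounded (Theorem 5).
3. It is decidable whether a shape is tame (Theorem 8).

Thus no condition on shapes yields a larger decidable fragment. A refinement of the upper bound recovers EXPSPACE for straight-line constraints (Theorem 7).

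**Organisation:** Section 2 fixes notation. Section 3 defines shapes and proves undecidability. Section 4 settles the complexity of the tame fragment, and Section 5 shows how to recognise it. Section 6 discusses related and future work. One auxiliary lemma is proved in the appendix.

## 2. Preliminaries

**Automata and transducers:** Regular languages are given by nondeterministic finite automata (NFAs), and rational relations by transducers, i.e., one-way two-tape automata. The preimage $R^{-1}(L)$ of a regular language under a transducer has an NFA of polynomial size. The *matrix* of a word $w$ in an NFA is the Boolean matrix of the pairs of states joined by a run on $w$.

**Words:** We use the theorem of Fine and Wilf [9]: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. We also use the following result.

**Proposition 1 ([15, 8]).** *Satisfiability of a system of word equations together with a Boolean combination of NFA membership constraints is in PSPACE, with the alphabet part of the input.*

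**Computational complexity:** Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-EXPSPACE allows space $\exp_k(p(n))$ for a polynomial $p$, so 0-EXPSPACE is PSPACE. The class TOWER allows a tower of exponentials of elementary height. Hardness for TOWER refers to elementary reductions [16].

## 3. The Core Constraint Language

### 3.1 Language Definition

**Definition 1 (String constraints).** A *string constraint* over a finite set $X$ of variables is a conjunction of:

- equations $u=v$, with $u,v\in X^*$;
- transducer atoms $R(s,t)$, with $s,t\in X^*$;
- a regular constraint, i.e., a Boolean combination of atoms $P(x)$, where $P$ is an NFA and $x\in X$.

Each occurrence of a constant string is expressed by a fresh variable with a regular constraint. Assignments are viewed as morphisms $X^*\to\Sigma^*$.

**Definition 2 (Shapes).** The *shape* of a constraint is the pair $(E,T)$, where $E$ is its system of equations and $T$ lists the argument pairs $(s_1,t_1),\dots,(s_k,t_k)$ of its transducer atoms.

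A vector $\ell\in\mathbb N^X$ is *balanced* if $\ell(u)=\ell(v)$ for each equation $u=v$, where $\ell$ is extended additively to words. We write $|\ell|=\sum_x\ell(x)$. A variable $x$ has $\ell(x)$ *cells*, arranged from left to right, so every word over $X$ spells a sequence of cells.

The multigraph $G(E,\ell)$ has the cells as vertices. For each equation $u=v$ and each $1\le i\le\ell(u)$, it has an edge between the $i$-th cell of $u$ and the $i$-th cell of $v$. The *generic solution* $g_\ell$ uses the components of this graph as letters, and maps each variable to the sequence of components of its cells.

Every solution of $E$ with lengths $\ell$ has the form $\pi\circ g_\ell$ for a morphism $\pi$. Conversely, every $\pi\circ g_\ell$ solves $E$. The next lemma is a version of the classical defect theorem.

**Lemma 2.** *Every solution $h$ of $E$ equals $\pi\circ g$ for a morphism $\pi$ and a generic solution $g$ with at most $|X|$ letters.*

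*Proof.* Choose such a factorisation with as few letters as possible. It suffices to show that each letter ends some $g(x)$. Suppose that $a$ does not, so that every cell in $a$ has a right neighbour.

If an edge lies in $a$, the next edge of its equation joins the right neighbours of its ends. Conversely, if one end of an edge is the right neighbour of a cell in $a$, the preceding edge lies in $a$, so the other end is such a neighbour too. Hence these neighbours form a component $b$. The last $a$ in a variable is not followed by $a$, so $b\ne a$.

Thus $a$ and $b$ occur only in the factor $ab$. Erasing $a$ deletes one component and leaves the others intact, so it gives a generic solution with fewer letters. The solution $h$ factors through it by sending $b$ to $\pi(ab)$, a contradiction. ∎

### 3.2 The Satisfiability Problem

For a shape $S$, let $\mathrm{Sat}(S)$ be the satisfiability problem for constraints of shape $S$. We use chain-freeness in essentially the form given in [12].

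**Definition 3 (Tame shapes).** A list of $k$ pairs of words is *chain-free* if, after reordering the pairs and swapping sides within pairs, every letter of $t_i$ occurs exactly once in $s_it_i\cdots s_kt_k$, for each $i$. A shape $(E,T)$ is *tame* if $g_\ell(T)$ is chain-free for every balanced $\ell$. A constraint is tame if its shape is.

A *link* in a list of pairs consists of two distinct positions, its *ends*, that carry the same letter. A *chain* is a nonempty family of links such that the two sides of every pair contain equally many link ends, counted with multiplicity.

**Lemma 3.** *A chain-free list has no chain. Any other list of $k$ pairs has a chain of at most $2k$ links.*

*Proof.* In a chain-free list, $t_1$ contains no end of a link, so a chain has no end in $s_1$ either. The first claim follows by induction.

For the second, keep removing a pair that has a side whose letters occur only once in the remaining list. We get stuck with a nonempty list in which every side $\sigma$ contains an end of some link $\lambda(\sigma)$. Let $\sigma^+$ be the side opposite to the one containing the other end of $\lambda(\sigma)$. The links $\lambda(\sigma)$ along a cycle of the map $\sigma\mapsto\sigma^+$ form a chain. ∎

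**Theorem 4.** *If $S$ is not tame, then $\mathrm{Sat}(S)$ is undecidable, even over a binary alphabet.*

*Proof.* By the Post Correspondence Problem, it is undecidable whether a rational relation $R_0$ over an alphabet $\Gamma$ contains a pair $(w,w)$. Fix a generic solution $g$ and a chain $\lambda_1,\dots,\lambda_r$ in $g(T)$. We take $\Gamma$, the letters of $g$, and the symbol $\#$ to be disjoint.

For a letter $a$ of $g$, an *$a$-block* is a word $a\,w_1\#\cdots w_r\#$ with $w_j\in\Gamma^*$. We call $w_j$ its $j$-th *slot*. If $g(x)=a_1\cdots a_p$, the regular constraint requires $x$ to consist of an $a_1$-block, an $a_2$-block, and so on. Words factor uniquely into blocks, so $E$ forces cells joined by an edge to carry the same block. The solutions so far are therefore exactly the morphisms $\pi\circ g$ in which each $\pi(a)$ is an $a$-block.

Let each end of $\lambda_j$ designate the $j$-th slot of the block at its position. The $2r$ designated slots are distinct, and the two belonging to $\lambda_j$ hold the same word. Each atom has equally many designated slots on its two sides, and we pair them off from left to right. These pairs are the edges of a 2-regular multigraph on $\{1,\dots,r\}$.

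Require one pair to belong to $R_0$ and all other pairs to be equal. For each atom this is a rational relation: the slots are found by counting a fixed number of symbols $\#$, and they come in the same order on both tapes.

If the constraint is satisfiable, the cycle through the special pair gives a word $w$ with $R_0(w,w)$. Conversely, writing such a $w$ in all slots gives a solution. Encoding all letters by binary words of equal length completes the proof. ∎

## 4. The Tame Fragment

Our main result is the converse of Theorem 4, with tight bounds. Complexity statements refer to inputs that are promised to be tame.

**Theorem 5.** *For every $k\ge0$, satisfiability of tame constraints with $k$ transducer atoms is $k$-EXPSPACE-complete. Hardness holds for one fixed shape. Without a bound on $k$, the problem is TOWER-complete.*

**Corollary 6.** *The tame constraints form the largest class with decidable satisfiability whose membership depends only on the shape.*

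In particular, they include the straight-line constraints [13], the chain-free constraints [1], and all word equations with regular constraints. The first constraint of Example 1 belongs to none of these classes.

### 4.1 Upper Bound of Theorem 5

Let $\varphi$ be tame. By Lemma 2, we may look for a solution $\pi\circ g$ where $g$ has few letters and $g(T)$ is chain-free. We cannot guess $g$, since its length is unbounded. Instead, we guess finite information about $\pi$ and leave the search for $g$ to Proposition 1.

**Step 1: Ordering the atoms.** Guess an alphabet $A$ with $|A|\le|X|$. Guess an order and orientation $R_1(s_1,t_1),\dots,R_k(s_k,t_k)$ of the atoms, inverting transducers as needed. Guess words $\theta_1,\dots,\theta_k\in A^*$ whose concatenation has no repeated letter. A letter has *level* $i-1$ if it occurs in $\theta_i$, and level $k$ if it occurs in no $\theta_i$.

**Step 2: Removing transducers.** We build NFAs $\mathcal A_0,\dots,\mathcal A_k$ in turn. Let $\mathcal A_0$ be the disjoint union of the NFAs in the regular constraint. Once $\mathcal A_i$ is built, guess a Boolean matrix $\mu_i(a)$ over its states for every letter $a$ of level at least $i$.

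For a letter $a$ of level $j$, let $L_a$ be the set of words whose matrix in $\mathcal A_i$ is $\mu_i(a)$ for all $i\le j$. For $\theta_i=a_1\cdots a_p$, let $\mathcal A_i$ recognise
$$R_i^{-1}(L_{a_1}\cdots L_{a_p}).$$
This is well defined, because $a_1,\dots,a_p$ have level $i-1$. Check that $L_a\ne\emptyset$ for all letters of level $k$.

**Step 3: Solving the equations.** Let $\mathcal B_i$ be the NFA over $A$ with the states of $\mathcal A_i$ in which a letter $a$ of level at least $i$ acts by $\mu_i(a)$. Other letters have no transitions. Using Proposition 1, test whether $E$ has a solution $g$ over $A$ such that:

- $g$ satisfies the regular constraint, with its NFAs replaced by the corresponding parts of $\mathcal B_0$;
- $g(t_i)=\theta_i$ and $\mathcal B_i$ accepts $g(s_i)$, for $1\le i\le k$.

**Correctness.** Suppose that the test succeeds. We define $\pi(a)\in L_a$ by decreasing level, starting with arbitrary choices at level $k$.

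Assume that $\pi$ is defined on all levels at least $i$. The word $g(s_i)$ uses only these letters and is accepted by $\mathcal B_i$, so $\mathcal A_i$ accepts $\pi(g(s_i))$. Hence $R_i$ relates this word to a word in $L_{a_1}\cdots L_{a_p}$. Its factorisation defines $\pi$ on the letters of level $i-1$. In the end, $\pi\circ g$ satisfies the equations and the transducer atoms. It also satisfies the regular constraint, since each $\pi(a)$ has matrix $\mu_0(a)$.

Conversely, let $h=\pi\circ g$ solve $\varphi$, with $g$ as in Lemma 2. By tameness, $g(T)$ is chain-free. Guess the corresponding order, the words $\theta_i=g(t_i)$, and the true matrices of the words $\pi(a)$. Then $g(s_i)$ uses only letters of level at least $i$. Moreover, $h(t_i)\in L_{a_1}\cdots L_{a_p}$, so $\mathcal A_i$ accepts $h(s_i)$. Thus all tests succeed.

**Complexity.** For $a$ of level $j$, the language $L_a$ has a deterministic automaton whose states are tuples of matrices over $\mathcal A_0,\dots,\mathcal A_j$. Each $\mathcal A_i$ is therefore at most exponential in $|\varphi|$ and its predecessors. All tests run in space polynomial in the sizes of $\varphi,\mathcal A_0,\dots,\mathcal A_k$. By Savitch's theorem, we obtain $k$-EXPSPACE for fixed $k$, and a tower of height $O(|\varphi|)$ in general.

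### 4.2 Lower Bound of Theorem 5

Let $S_k$ be the shape of
$$\bigwedge_{i=0}^{k}x_iz_i=z_iy_i\ \wedge\ \bigwedge_{i=1}^{k}R_i(x_{i-1},z_i).$$
The component of cell $j$ of $x_i$ is a path that runs through the cells $j,\ j+\ell(x_i),\dots$ of $z_i$ and ends in $y_i$. Hence $g_\ell(x_i)$ has no repeated letter, and shares letters only with $g_\ell(z_i)$ and $g_\ell(y_i)$. Taking $t_i=x_{i-1}$ and $s_i=z_i$ shows that $S_k$ is tame.

**Grids.** Fix an alphabet $\Delta$, a subset $\Delta_0$, a relation $V\subseteq\Delta^2$, and a new letter $\dashv$. A word $w\in\Delta^+$ is a *$W$-grid* if:

- $W$ divides $|w|$;
- letters of $\Delta_0$ occur exactly at the positions congruent to $1$ modulo $W$;
- $(w[j],w[j+W])\in V$ whenever $j+W\le|w|$.

A selection of positions in $z=(w{\dashv})^r$ is *consistent* if the following two conditions hold. A finite automaton can check both.

1. In the first copy of $w{\dashv}$, the selected positions are exactly those holding $\dashv$ or a letter of $\Delta_0$.
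2. Consecutive selected positions within one copy of $w$ hold a pair from $V$.

Call $z$ *$W$-checked* if $W$ divides $|z|$ and the positions congruent to $1$ modulo $W$ form a consistent selection.

We claim that $w$ is a $W$-grid iff some $(w{\dashv})^r$ with $r\ge1$ is $W$-checked. Condition 1 is equivalent to the first two grid conditions. It gives $|w{\dashv}|\equiv1\pmod W$, so $W$ divides $|z|$ iff it divides $r$. The selected residue moves by one from each copy to the next. Hence every residue is selected in some copy, and condition 2 is equivalent to the third grid condition.

**The reduction.** Put $W_0=n$ and $W_{i+1}=W_i2^{W_i}$. Each index $i$ has its own $\Delta,\Delta_0,V$ and a regular language $H_i\subseteq\Delta^+$. We require $x_i\in H_i{\dashv}$ and $z_i\in(\Delta^+{\dashv})^+$. The equation $x_iz_i=z_iy_i$ then says precisely that $z_i$ is a power of $x_i$.

We shall arrange that the atoms with smaller indices allow exactly the $W_i$-checked powers as values of $z_i$. By the claim, $x_i$ then ranges over the words $w{\dashv}$ with $w$ a $W_i$-grid in $H_i$. For $i=0$, an NFA of size polynomial in $n$ imposes this condition on $z_0$.

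For $i<k$, the grids describe a cyclic binary counter. A letter holds a bit, a carry, a row flag, and a cycle flag. The set $\Delta_0$ consists of the letters with a row flag. The relation $V$ says that the lower bit is the sum modulo 2 of the upper bit and carry. The language $H_i$ requires that:

- each row starts with carry 1, and each later carry is the conjunction of the preceding bit and carry;
- the bits of the first row are all 0, and those of the last row are all 1;
- cycle flags mark exactly the starts of the all-0 rows.

There is exactly one such grid for each length that is a positive multiple of $W_{i+1}$, and none of any other length. Its cycle flags lie at the positions congruent to $1$ modulo $W_{i+1}$. Let $R_{i+1}$ accept $(w{\dashv},z)$ iff $|w|=|z|$ and the cycle flags of $w$ give a consistent selection in $z$. This allows exactly the $W_{i+1}$-checked powers as values of $z_{i+1}$.

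For $i=k$, the grids describe computations of a deterministic Turing machine on $W_k$ tape cells. A letter is a triple of consecutive symbols of a configuration with end markers, and $\Delta_0$ consists of the leftmost triples. The language $H_k$ checks that the triples of each row overlap correctly and end at the right marker. It also checks that the first row is the initial configuration and the last is accepting. The relation $V$ checks the middle symbol of the lower triple against the upper triple.

The constraint is satisfiable iff the machine accepts within space $W_k\ge\exp_k(n)$. It is constructed in time polynomial in $k$, $n$ and the machine's input. Fixed $k$ and polynomial $n$ give $k$-EXPSPACE-hardness. Letting $k$ be an elementary function of the input length gives TOWER-hardness. ∎

### 4.3 An EXPSPACE Restriction

The lower bound relies on arbitrarily long generic solutions. Adapting a term from [13], say that a shape has *dimension at most $D$* if every solution of its equations has the form $\pi\circ g_\ell$ with $|\ell|\le D$.

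**Theorem 7.** *Given $D$ and a tame constraint $\varphi$ of dimension at most $D$ with $k$ transducer atoms, satisfiability is decidable in space $(D|\varphi|)^{O(k+1)}$.*

*Proof.* Guess $\ell$, compute $g=g_\ell$, and order $g(T)$ as in Definition 3. Guess truth values for the regular atoms that satisfy the regular constraint, and use subset automata for the false atoms. For each atom on a variable $x$, guess the states of an accepting run at the letter boundaries of $g(x)$. This places automaton constraints on the words $\pi(a)$.

For $i=1,\dots,k$, build $\mathcal A_i$ as in Step 2, with $L_a$ now the intersection of the constraints placed on $a$. The letters of $g(t_i)$ receive no further constraints. Guess the states of an accepting run of $\mathcal A_i$ at the letter boundaries of $g(s_i)$, which adds new constraints. Finally, test $L_a\neq\emptyset$ for the letters occurring in no $g(t_i)$. Correctness follows as in Section 4.1.

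Each letter receives at most $D|\varphi|$ constraints. State descriptions therefore grow by a factor $O(D|\varphi|)$ per round, and the automata can be explored on the fly. ∎

A straight-line constraint has at most exponential dimension: give length 1 to every variable that is not defined by a concatenation. So Theorem 7 contains the EXPSPACE upper bound for the straight-line fragment.

## 5. Recognising Tame Shapes

**Theorem 8.** *It is decidable whether a given shape is tame.*

A *marked system* is a system of equations with some *marked* variables and a set of pairs of marked variables. A balanced vector is *good* if all marked variables have length 1 and the two cells of each pair are connected. The *size* $m$ counts variables, equations and occurrences of variables. In this section, *bounded in terms of* means at most a computable function of.

**Lemma 9.** *If a marked system has a good vector, it has one with $|\ell|$ bounded in terms of $m$.*

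*Proof of Theorem 8.* By Lemma 3, a shape is not tame iff some $g_\ell(T)$ has a chain of at most $2k$ links. The link ends involve at most $4k$ cells. Substitute for each variable $x$ a word $x_0c_1x_1\cdots c_px_p$, where the marked variables $c_j$ stand for those cells.

The chain becomes a family of pairs of distinct occurrences of marked variables in $T$ that meets the counting condition for chains. Such a family is a chain exactly when the paired cells are connected. There are finitely many substitutions and families to try, and Lemma 9 decides each case. ∎

### 5.1 Moves and Strips

The *cycle rank* of a multigraph is the number of its edges outside a spanning forest. We use the following *moves* on a marked system with a good vector.

- *Cut:* replace an unmarked variable everywhere by $x'x''$. *Merging* is the inverse move.
- *Split:* replace $uu'=vv'$ by $u=v$ and $u'=v'$, provided that $\ell(u)=\ell(v)$.
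- *Eliminate:* delete an equation $x=w$, where $x$ is unmarked and not in $w$, and substitute $w$ for $x$. *Naming* is the inverse move.
- *Drop:* delete an unmarked variable of length 0, or a subsystem without marked variables that shares no variable with the rest.

Cuts and splits leave the graph unchanged, and elimination contracts edges. Every move keeps the vector good and does not increase the cycle rank.

Moreover, *every* good vector of the new system lifts to a good vector of the old one. Give dropped variables length 0, give a merged pair the lengths $(\ell(x),0)$, and give an eliminated variable the length $\ell(w)$. Lifting multiplies $|\ell|$ by at most the size of the old system. For cuts and splits it preserves $|\ell|$.

A *band* is a maximal run of consecutive edges of one equation that stays within one variable occurrence on each side. There are at most $m$ bands. The *width* of a band is its number of edges, and the *offset* of an edge is its position in its band, counted from 1. Let $G_\tau$ be the graph on all cells with only the edges of offset greater than $\tau$. A walk in $G_\tau$ can be *shifted* left by any $\delta\le\tau$, by moving each edge within its band. The result is a walk in $G_{\tau-\delta}$.

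A *strip* is a family of consecutive shifts of one walk. It carries an interval of cells onto another. To *refine along* some strips, cut the variables at the ends of all intervals they visit, and split the equations at the ends of all runs of edges they use. For boundedly many strips of bounded length, the refined system has bounded size.

In the refined system, the first and last intervals of a strip are words $J,J'$ with $J\equiv J'$. By this we mean that, under *every* balanced vector, they have the same length and their corresponding cells are connected. Only the equations used by the strip are needed for this.

We need two lemmas, proved in Sections 5.3 and 5.4.

**Lemma 10 (Few cycles).** *There is a computable increasing function $f$ with the following property. If a system of size $m$ has a good vector whose graph has cycle rank $\rho$, then it has a good vector with $|\ell|\le f(m)(\rho+1)$.*

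**Lemma 11 (Small components).** *Let $\ell$ be a good vector with $N=|\ell|$ minimal, and let $\tau\ge N/\kappa$, where $\tau,\kappa$ are positive integers. Then the size of every component of $G_\tau$ is bounded in terms of $m$ and $\kappa$.*

### 5.2 Lemmas 10 and 11 Imply Lemma 9

Let $\ell$ be good with $N=|\ell|$ minimal. Order the edges by decreasing offset, breaking ties by a fixed order of the bands. An edge is *redundant* if earlier edges connect its ends. The other edges form a spanning forest, and the forest path between the ends of a redundant edge uses only earlier edges. Shifting this path left shows that the redundant edges of a band $B$ are those with offsets $1,\dots,e_B$, for some $e_B\ge0$.

Let $1=\kappa_0<\kappa_1<\cdots$ be a computable sequence, whose growth we specify below. For some $i\le m$, no $e_B$ lies in $(N/\kappa_{i+1},N/\kappa_i]$. Put $\kappa=\kappa_i$. If $N<6\kappa$, we are done. Otherwise let $\tau=\lfloor N/(2\kappa)\rfloor\ge N/(3\kappa)$, and let $L$ be the bound of Lemma 11 for $3\kappa$. Call $B$ *heavy* if $e_B>N/\kappa$, and let $Z$ be the set of redundant edges in heavy bands.

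We claim that the ends of each edge in $Z$ are joined by a walk of length at most $L^2$ that avoids $Z$. If the edge has offset greater than $\tau$, its forest path lies in $G_\tau$ and has length at most $L$.

Otherwise, take the forest path of the edge with offset $\tau+1$ in the same band. Shift it left, by at most $\tau$, so that it joins the required ends. Its edges in heavy bands had offsets greater than $2\tau$, so they now have offsets greater than $\tau$. Replace those that lie in $Z$ by their forest paths. This proves the claim.

Only boundedly many sequences of bands occur in these walks, and each sequence works for an interval of edges in a given band. Hence $Z$ divides into boundedly many intervals, each bypassed by a strip that avoids $Z$. Refine along the strips, and split off each interval as an equation $u=v$. The equations outside $Z$ imply $u\equiv v$, so we can delete all these equations without changing the good vectors.

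The resulting system has size at most some $m'$ bounded in terms of $m$ and $\kappa$. Its graph has cycle rank at most $mN/\kappa_{i+1}$. By minimality and Lemma 10,
$$N\le f(m')\,(mN/\kappa_{i+1}+1).$$
Choosing the sequence so that $\kappa_{i+1}\ge2mf(m')$ gives $N\le2f(m')$. ∎

### 5.3 Proving Lemma 10

We apply moves, keeping the size of the system bounded in terms of $m$, until $|\ell|$ is at most a bounded multiple of $\rho+1$. This suffices. Up to renaming unmarked variables, only boundedly many systems occur. After removing repetitions from the sequence, the final vector can be lifted back through boundedly many moves.

We drop empty equations and variables of length 0 throughout.

**Step 1: Pruning.** We maintain a partition of the variables into words without repeated variables, called *sections*. Each side of an equation must be a factor of a section, and each marked variable must be a section by itself. To start, name every occurrence by a fresh variable. The sections are then the original variables and the new sides of the original equations.

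After each operation below, we drop unused unmarked variables. We also merge neighbours in a section unless some side begins or ends between them. The size of the system is then bounded in terms of the numbers of sections and equations.

The *weight* of a section is the number of sides in it. Let $\Phi$ be the sum of $\max(0,\text{weight}-2)$ over all sections. We use two operations.

*(a) Remove an unmarked section of weight at most 2.* If its weight is 0, or it contains both sides of one equation, drop it. Otherwise, let $w$ be the common part of its two sides, taking $w$ empty if there is only one side. If $w$ is nonempty, split the equations at its ends.

The pieces outside $w$ consist of variables occurring once, so we merge and eliminate them. If $w$ is nonempty, merge and eliminate it too, which fuses two equations into one. No weight increases.

*(b) Remove an unmarked variable that occurs once.* Suppose it occurs in the side $u$ of $u=v$. Write $u=u_1Ju_2$, where $J$ is the maximal factor around it consisting of variables that occur once. Split the equation into $u_1=v_1$, $J=J'$ and $u_2=v_2$. Merge and eliminate $J$, and divide its section into the parts before and after $J$. No other side meets $J$, so all sides are still factors of sections.

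This does not increase $\Phi$. If $u_1$ or $u_2$ is empty, no side is added, and dividing a section cannot increase $\Phi$. Otherwise, replacing $v$ by $v_1,v_2$ raises $\Phi$ by at most 1. A section of some weight $q$ is then replaced by two sections of total weight $q+1$. Both have weight at least 2, by the maximality of $J$. This lowers $\Phi$ by 1.

Apply (a) as long as possible, then (b) once, and repeat. Whenever (a) is exhausted, there are at most $\Phi+m$ sections, of total weight at most $3\Phi+2m$. So all intermediate systems have bounded size. Each use of (b) removes cells, so the process stops. At that point every unmarked variable occurs at least twice.

**Step 2: Nielsen transformations.** The degree of a cell is the number of occurrences of its variable, and $\sum(\deg-2)\le2\rho$ over all cells. Only marked cells contribute negatively to this sum. Call a variable *frozen* if it is marked or occurs at least three times. The frozen variables have total length at most $2\rho+3m$.

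Name each occurrence of a frozen variable $c$ by a fresh variable $c'$, and call the new equation $c=c'$ *fixed*. Every unfrozen variable now occurs exactly twice. While there is a non-fixed equation $xu=yv$, say with $\ell(x)\le\ell(y)$, do the following.

- If $x$ and $y$ are the same variable, split off $x=x$ and drop it.
- If they are distinct and of equal length, split off $x=y$ and eliminate $y$.
- Otherwise, cut $y$ into $y'y''$ with $\ell(y')=\ell(x)$, split off $x=y'$, and eliminate $y'$.

Each round reduces $|\ell|$, adds no variable or equation, and leaves every unfrozen variable with exactly two occurrences. At the end only fixed equations $c=w$ remain, and every unfrozen variable occurs in one of them. Hence $|\ell|$ is at most a bounded multiple of $2\rho+3m$. ∎

### 5.4 Proving Lemma 11

For an interval $I$ of cells, let $U_n$ be the set of cells within distance $n$ of $I$ in the full graph. An edge *leaves* $U_n$ if exactly one of its ends lies there. The following lemma is proved in the appendix.

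**Lemma 12.** *Given $m$ and a computable function $F:\mathbb N\to\mathbb N_{>0}$, one can compute $n^*$ with the following property. For every system of size at most $m$, every balanced $\ell$ and every interval $I$, there is $n\le n^*$ such that at most $|\ell|/F(n)$ edges leave $U_n$.*

Suppose that a component of $G_\tau$ has more than $L$ cells, where $L\ge1$ is a bound to be determined. We construct a shorter good vector. Fix a cell $c$ of this component. It has at least $\tau$ cells to its left, so we may put $I=[c-\tau,c]$.

**Step 1: Finding periods.** Suppose that two walks in $G_\tau$ of length at most $r$ lead from $c$ to cells $c_1$ and $c_1+p$ of one variable, with $0<p\le\tau/4$. We call $p$ an *$r$-period*. For $p\le\delta\le\tau$, follow the second walk shifted left by $\delta$, and then the first walk backwards, shifted left by $\delta-p$. This leads from $c-\delta$ to $c-\delta+p$. Thus a strip of length at most $2r$ carries $[c-\tau,c-p]$ onto $[c-\tau+p,c]$.

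Each band translates cell indices by an integer linear form in $\ell$. So the two walks determine an integer vector $\gamma$, bounded in terms of $m$ and $r$, with $p=\langle\gamma,\ell\rangle$.

If $m+4\kappa\le r\le L$, at least $r$ cells lie within distance $r$ of $c$ in $G_\tau$. By the pigeonhole principle, there is an $r$-period of size at most $N/(r-m)$. Let $d_r$ be the gcd of all $r$-periods.

Suppose that $r\le r'\le L$, and that the vectors of the $r$-periods and of the $r'$-periods span the same rational space. The lattice generated by the former has some index $\iota$ among the integer points of that space, and $\iota$ is bounded in terms of $m$ and $r$. Then $d_r$ divides $\iota p$ for every $r'$-period $p$, so
$$d_r\le\iota N/(r'-m).\tag{1}$$

Let $F(r,n)$ be a computable function, depending on $m$ and $\kappa$, to be specified below. Let $n^*(r)$ be given by Lemma 12 for $F(r,\cdot)$. Put $r_0=m+4\kappa$. Choose $r_{i+1}>r_i$ so large that the right side of (1), for $r=r_i$ and $r'=r_{i+1}$, is at most $N/F(r_i,n)$ for all $n\le n^*(r_i)$. Let $L$ exceed $r_{m+1}$ and all these values of $F$ for $i\le m$.

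The rational span can grow at most $m$ times, so (1) applies to some $r=r_i$ with $i\le m$. Take $n$ from Lemma 12, and put $d=d_r$, $U=U_n$ and $\eta=1/F(r,n)$. We have
$$d\le\eta N,\qquad 1\le\eta N,\qquad\text{and at most }\eta N\text{ edges leave }U.$$
Below, $K_1,K_2,K_3$ are bounded in terms of $m,\kappa,r,n$, independently of $F$. We choose $F$ so that $\eta$ is small enough in terms of these bounds.

**Step 2: Refining the system.** The set $U$ is a union of boundedly many intervals, each carried into $I$ by a strip of length at most $n$. Refine along these strips and along one strip for each of the $r$-periods $p_1,\dots,p_q$. Also split each equation wherever one of its sides enters or leaves $U$, and drop variables of length 0.

Each variable is now *inner* (contained in $U$) or *outer* (disjoint from $U$). Each equation is inner, outer, or made of leaving edges. The interval $I$ is a word over inner variables. The strips guarantee the following under every balanced vector.

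- Cell $i$ of an inner variable $y$ is connected to cell $o_y+i$ of $I$, where $o_y$ is a fixed integer linear form in the lengths.
- Cells of $I$ that are the length of $P_j$ apart are connected. Here $P_j$ is the prefix of the word $I$ with $\ell(P_j)=p_j$.

**Step 3: Shortening.** Let $\mathbf z$ list the lengths of the inner variables and the widths of the bands of the inner equations. It satisfies homogeneous linear equations, stating that each variable occurrence in an inner equation is as long as its bands together. Every nonnegative integer solution of these equations balances the inner equations, with the same arrangement of bands.

By Carathéodory's theorem and Cramer's rule, $\mathbf z$ is a nonnegative combination of boundedly many nonnegative integer solutions with bounded entries. Since $|I|>N/\kappa$, one of them, $\mathbf v\ne0$, has coefficient at least $b=N/K_1$. Thus $\mathbf z\ge b\mathbf v$.

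For small $\eta$ we have $\eta N<b/2$. Then $\mathbf v$ vanishes on marked variables and on variables in leaving equations, because these have length at most $\eta N$.

For an integer $0<t\le b/2$, replacing $\mathbf z$ by $\mathbf z-t\mathbf v$ therefore gives a shorter balanced vector $\ell'$, in which marked variables still have length 1. Each coordinate retains at least half its value, and is either unchanged or at least $b/2$.

**Step 4: Preserving the gcd.** Let $\mathbf a=(p_j/d)_j$, whose entries have gcd 1, and let $\alpha=(\mathbf v(P_j))_j$. For $t=sd$, the new lengths of the $P_j$ are $d(\mathbf a-s\alpha)$. We find an integer $s\ge1$ with $sd\le b/2$ for which $\mathbf a-s\alpha$ has gcd 1. If $\alpha=0$, take $s=1$.

Otherwise some $p_j$ is at least $b$, so $a_j\ge1/(\eta K_1)$. For small $\eta$ this exceeds all entries of $\alpha$. Since $\mathbf a$ has gcd 1, the vectors $\mathbf a$ and $\alpha$ are not parallel. Hence some minor $M=a_i\alpha_j-a_j\alpha_i$ is nonzero, and $|M|\le K_2N/d$.

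A prime that divides all entries of $\mathbf a-s\alpha$ divides $M$ and does not divide $s$. For each prime, this happens for $s$ in at most one residue class, since otherwise the prime would divide both $\alpha$ and $\mathbf a$.

Let $M$ have $\omega$ distinct prime factors, and let $Q\le4^\omega$ be the product of all primes up to $\omega$. Among $s=Q,2Q,\dots,(\omega+1)Q$, the primes up to $\omega$ exclude no value, and each larger prime factor of $M$ excludes at most one. So some value works. Since $\omega!\le|M|$, it satisfies
$$s\le(\omega+1)4^\omega\le K_3\sqrt{N/d}.$$
Thus $t=sd\le K_3\sqrt\eta\,N\le b/2$ for small $\eta$.

**Correctness.** Under $\ell'$, the prefixes $P_j$ have positive lengths at most $\tau/4$ with gcd $d$, and $I$ is longer than $\tau/2$. By the theorem of Fine and Wilf, cells of $I$ congruent modulo $d$ are connected.

Give cell $i$ of an inner variable $y$ the *phase* $o_y+i\bmod d$. All lengths change by multiples of $d$, so this formula is the same for $\ell$ and $\ell'$. Under $\ell'$, inner cells of equal phase are connected.

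Identify inner cells of equal phase in both graphs. Outer and leaving edges are the same in the two quotients, since their variables keep their lengths. A band of an inner equation joins the phases $\beta+i$ and $\beta'+i$, for $i$ from 1 to its width. Here $\beta$ and $\beta'$ are unchanged modulo $d$, and the width is unchanged or at least $b/2\ge d$.

So every edge of the quotient for $\ell$ is present in the quotient for $\ell'$. Marked cells that were connected remain connected. Hence $\ell'$ is good, which contradicts the minimality of $N$. ∎

## 6. Related Work and Future Work

**Decidability results:** The closest classification is due to Barceló, Figueira and Libkin [4]. For transducer constraints without concatenation, they show that acyclicity separates decidable from undecidable patterns. Abdulla et al. [1] present chain-freeness as the corresponding limit with concatenation, with equality regarded as a special transducer. This is the case $E=\emptyset$ of our classification, where $(E,T)$ is tame iff $T$ is chain-free.

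Some decidable fragments are not defined by shapes in our language, and we do not subsume them. The weakly chaining fragment [1] restricts certain transducers to be length-preserving. The fragments of [6, 12] allow operations beyond rational relations. Non-elementary complexity was known there for two-way transducers [6], whereas our lower bound uses one-way transducers and quadratic equations.

The straight-line fragment remains decidable with length and letter-counting constraints [13]. The full tame fragment cannot, because it contains all word equations. These become undecidable with letter counting [19] and, by a recent preprint of Gambhir [20], with length constraints.

**Techniques:** Identifying positions to obtain generic solutions is a standard method for word equations. The backward propagation in Section 4 follows [13, 6]. The lower bound combines Stockmeyer's yardsticks [17] with the known hardness of finding powers in regular languages [3].

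Section 5 adapts ideas from Makanin's algorithm [14] and from the Rips machine [5, 11], which Dahmani and Guirardel [7] applied to equations in groups. The pruning step is a discrete form of the first Rips process. The removal of redundant edges follows Gaboriau's independent generators [10]. Lemma 12 is a uniform version of part of Imanishi's theorem, as presented in [11]. For a *given* length vector, Agol, Hass and Thurston [2] count components in polynomial time, whereas Lemma 9 concerns all length vectors at once.

Our bound in Lemma 9 is only shown to be computable, and Theorem 5 concerns the worst shape for each $k$. Two questions remain.

**Future Work 1.** Determine the complexity of recognising tame shapes.

**Future Work 2.** Determine the complexity of $\mathrm{Sat}(S)$ for each individual tame shape $S$.

## Appendix

### Proof of Lemma 12

It suffices to treat one system and one variable containing $I$. Allow real lengths, normalised so that $|\ell|=1$. Variables and $I$ become open intervals. Each pair of occurrences on opposite sides of an equation gives a translation between two possibly empty open intervals, its *bases*. Let $U_n$ be the open set of points that reach $I$ by at most $n$ such translations or their inverses.

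We first show that $U=\bigcup_nU_n$ equals some $U_n$. We may assume that $I$ is nonempty. Let $Y$ be the finite set of endpoints of variables, bases and $I$.

Consider a component of $U$ whose closure avoids $Y$. Its closure lies in every base that it meets, so it is translated onto another component. Following a walk to $I$, we eventually reach a component whose closure meets $Y$. There are only finitely many of those. Hence the lengths of all components are bounded below, and $U$ has finitely many components. Add their endpoints to $Y$.

Let $a$ be the left endpoint of a component. Choose $b>a$ in that component, with $b-a$ smaller than every gap in $Y$. Follow a walk from $b$ to $I$, carrying the interval $(a,b)$ along.

As long as the image of $a$ lies outside $U$, it is the endpoint of a component. The image of $(a,b]$ then avoids $Y$, so the next translation applies to the whole interval. Thus either the image of $a$ enters $U$, or the whole interval arrives in $I$. In both cases, a right neighbourhood of $a$ lies in some $U_n$. Right endpoints are symmetric. The rest of $U$ is compact, so $U=U_n$ for some $n$.

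The parameters, namely $\ell$ and the endpoints of $I$, range over a compact set. Let $\phi_n$ be the total length of $U_n$. It is a continuous function of the parameters, and it is definable in the decidable theory of $(\mathbb R,+,<,1)$ [18]. By the preceding argument, the open sets
$$\{\phi_{n+1}-\phi_n<1/(mF(n))\},\qquad n\in\mathbb N,$$
cover the parameter set. Finitely many of them suffice, and the decision procedure finds an $n^*$ such that those with $n\le n^*$ do.

For an integer vector $\ell\neq0$, view the cells as intervals of length $1/|\ell|$. Then $U_{n+1}\setminus U_n$ consists of $|\ell|(\phi_{n+1}-\phi_n)$ cells. Every edge leaving $U_n$ ends in one of them, and each has degree at most $m$. Hence, for some $n\le n^*$, at most $|\ell|/F(n)$ edges leave $U_n$. ∎
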